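\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\F}{\mathbb{F}}

\title{\bf Impossibility Theorems and the Exact Number of Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of feasible evaluations is a possibility domain if some society can aggregate it issue by issue, respecting unanimity and without a dictator. Szegedy and Xu showed that three voters suffice to witness this for supportive aggregators, and that $|D|$ voters suffice for idempotent ones, where $D$ is the set of positions. We find the exact number of voters for every unanimity condition of the form ``if all votes on an issue lie in $B$, then so does the outcome.'' It is $\max\{3,w+1\}$, where $w$ is a simple parameter of the family of sets $B$. The answer is three at both the idempotent and the supportive end, but it is as large as $|D|-1$ in between, for instance when the outcome must lie in the range of the votes. In the idempotent case we also describe the domains that need the third voter. Finally, we prove that recognizing idempotent possibility domains is NP-complete, already for $|D|=3$. The binary and the supportive problems were known to be solvable in polynomial time.
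\end{abstract}

\section{Introduction}

The theory of aggregation asks when individual opinions on logically connected issues can be merged into a consistent social opinion. Arrow's theorem \cite{Arr50} says that for rankings only a dictator can do this. An impossibility theorem of this kind speaks about societies of every size, so it is useful to know how many sizes have to be examined.

We work in the framework of Dokow and Holzman \cite{DH10a,DH10b}. There is a set $[m]=\{1,\ldots,m\}$ of issues and a finite set $D$ of positions, with $d=|D|\ge2$. A {\em domain} is a set $X\subseteq D^m$ of feasible evaluations. We write $D_j={\rm pr}_jX$, and we assume throughout that $X$ is {\em non-degenerate}: $|D_j|\ge2$ for all $j$.

\medskip

{\bf Aggregators.} A {\em profile} of $n$ voters is a tuple $(x^1,\ldots,x^n)\in X^n$. Its $j^{\rm th}$ {\em column} is $(x^1_j,\ldots,x^n_j)$. Every element of $D_j^n$ is the $j^{\rm th}$ column of some profile. By an {\em aggregator} we mean a function $f:X^n\to X$ that satisfies the first condition below.

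\begin{description}
\item[Issue-by-Issue Aggregation (IIA):] There are components $f_j:D_j^n\to D_j$ such that $f(x^1,\ldots,x^n)_j=f_j(x^1_j,\ldots,x^n_j)$ for every profile and every issue $j$.
\item[Non-dictatorship:] There is no voter $i$ with $f(x^1,\ldots,x^n)=x^i$ for all profiles.
\item[Idempotency:] $f_j(a,\ldots,a)=a$ for all $j$ and all $a\in D_j$.
\item[Supportiveness:] $f_j(u)\in\{u_1,\ldots,u_n\}$ for all $j$ and all $u\in D_j^n$.
\end{description}

The last two conditions are the usual ways to express respect for unanimity. They coincide when $d=2$. For larger $d$ there is much room between them.

\begin{example}
A committee sets the budget of each project to low, medium or high. Supportiveness forbids the compromise `medium' when the votes are split between `low' and `high.' Idempotency permits `high' when the votes are split between `low' and `medium.' The committee would probably ask instead that the outcome lie between the smallest and the largest vote.
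\end{example}

{\bf Unanimity systems.} A {\em unanimity system} is a family $\cS$ of subsets of $D$ that contains $D$ and all singletons and is closed under intersection. We call its members {\em closed}. For a tuple or a set $u$ of positions, $\cl(u)$ is the smallest closed set that contains them all.

\begin{description}
\item[$\cS$-Unanimity:] $f_j(u)\in\cl(u)$ for all $j$ and all $u\in D_j^n$.
\end{description}

In words, if all votes on an issue lie in a closed set, then so does the outcome. Closure under intersection is no restriction, since an aggregator that respects two sets respects their intersection. The smallest system gives Idempotency and the largest gives Supportiveness. The sets of size at most $k$, together with $D$, give a condition that we call {\em $k$-Supportiveness}. The intervals of a linear order on $D$ give the {\em Range} condition of the example.

\begin{definition}[{\bf Impossibility/Possibility domains}]
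Let $\nu_\cS(X)$ be the least number of voters of a non-dictatorial $\cS$-unanimous aggregator for $X$, or $\infty$ if there is none. We call $X$ a possibility domain for $\cS$ if $\nu_\cS(X)<\infty$, and an impossibility domain otherwise.
\end{definition}

In this article we find the largest finite value of $\nu_\cS$ for every $\cS$, and we settle the complexity of recognizing possibility domains under Idempotency.

\section{Background}

Dokow and Holzman \cite{DH10a} proved that a binary domain is an impossibility domain exactly when it is {\em totally blocked} and is not an affine subspace. Total blockedness is the strong connectivity of a certain directed graph, and in \cite{DH10b} they extended it to non-binary domains. We need it only in the following equivalent form.

\begin{theorem}[Kirousis, Kolaitis and Livieratos \cite{KKL19}]\label{blocked}
A domain is totally blocked if and only if it has no non-dictatorial supportive aggregator with two voters.
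\end{theorem}

The result that we improve is the main theorem of Szegedy and Xu.

\begin{theorem}[Szegedy and Xu \cite{SX15}]\label{sx}
Let $X\subseteq D^m$ be totally blocked, with $|D_j|>2$ for some $j$. If $X$ is a possibility domain under Supportiveness, then three voters witness this. If it is a possibility domain under Idempotency, then $d$ voters witness this.
\end{theorem}

From this they derived an algorithm for the idempotent case that searches through $d^{md^d}$ candidates. The supportive case has since been refined. One may take the witness to be a two-voter, a majority or a minority aggregator \cite{KKL19}, and the existence of a witness can be decided in polynomial time \cite{KKL21}. Filmus \cite{Fil25} proved a reduction to two voters for a different notion of triviality, in which unanimity is dropped. For Idempotency the bound $d$ is the one still quoted in \cite[Theorem 1.9]{Fil26}.

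There is, however, an older theorem of clone theory that bears on the idempotent case. A {\em clone} is a set of operations that contains the projections and is closed under composition. A {\em Boolean group} is the additive group of a vector space over $\F_2$.

\begin{theorem}[Pouzet, Rosenberg and Stone \cite{PRS96}; see {\cite[Theorem 1.2]{PR07}}]\label{prs}
Let $\mathcal C$ be a clone on a set $A$, $|A|\ge2$, that contains all constant operations. Suppose that all idempotent binary operations in $\mathcal C$ are projections, but some idempotent operation in $\mathcal C$ is not. Then there is a Boolean group on $A$ such that $\mathcal C$ consists of the operations $a+\sum_{i\in I}x_i$, where $a\in A$ and $I$ is a set of variables.
\end{theorem}

Pouzet \cite{Pou98} related this projection property to Arrow's theorem. As we shall see, Theorem \ref{prs} applies to the aggregators of any domain, and it already lowers $d$ to three in Theorem \ref{sx}. It does not apply to the other unanimity systems, because substituting a constant for a vote can destroy $\cS$-Unanimity.

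\section{Our Results}

The work above leaves two questions. 1. How many voters are needed under a general unanimity condition? 2. Does Idempotency have an efficiently checkable criterion, as Supportiveness does? The first is answered by the following parameter.

\begin{definition}[Width]
The width $w(\cS)$ is the largest size of a closed set $B$ such that $B\cup\{t\}$ is not closed for some $t\in D$. If there is no such $B$, then $w(\cS)=0$.
\end{definition}

\begin{theorem}\label{main}
Let $\cS$ be any unanimity system on $D$. Every possibility domain $X\subseteq D^m$ for $\cS$ satisfies
\[
\nu_\cS(X)\le\max\{3,\;w(\cS)+1\}.
\]
Moreover, for every $\cS$ there is a domain for which equality holds.
\end{theorem}

Total blockedness is not assumed. Since $w(\cS)\le d-2$, no system needs more than $\max\{3,d-1\}$ voters. For $d\ge3$ we get the following values.

\begin{center}
\begin{tabular}{lccc}\hline
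Condition & Width & Bound in Theorem \ref{sx} & Exact number of voters\\\hline
Idempotency & $1$ & $d$ & $3$\\
$k$-Supportiveness, $2\le k\le d-2$ & $k$ & none & $k+1$\\
Range & $d-2$ & none & $\max\{3,d-1\}$\\
Supportiveness & $0$ & $3$ & $3$\\\hline
\end{tabular}
\end{center}

Thus the number of voters is not monotone in the strength of the condition. The last row is known, and the first can also be read off from Theorem \ref{prs}. To our knowledge both the general upper bound and the matching lower bound are new.

\medskip

{\bf The third voter.} Call $X$ {\em affine} if each $D_j$ can be made a vector space over $\F_2$ so that $X$ is a linear subspace of $\prod_jD_j$. A linear map $\alpha:X\to X$ is then {\em issue-wise} if $x_j=0$ implies $\alpha(x)_j=0$, for all $j$ and $x$. Equivalently, $\alpha$ is a one-voter aggregator.

\begin{theorem}\label{idem}
Under Idempotency, $X$ is a possibility domain if and only if it is affine or has a non-dictatorial idempotent aggregator with two voters. Three voters are needed if and only if $|X|\ge4$ and $X$ is affine, with a linear structure whose only issue-wise linear maps are zero and the identity.
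\end{theorem}

In particular, two voters suffice whenever some $|D_j|$ is not a power of two. The `only if' parts are translations of Theorem \ref{prs}. We add the converse that turns them into a criterion.

\medskip

{\bf Algorithms.} Unless ${\rm P}={\rm NP}$, the answer to the second question is no. As in \cite{SX15} and the polynomial-time algorithm of \cite{KKL21}, the input is the list of elements of $X$.

\begin{theorem}\label{np}
Deciding whether $X\subseteq D^m$ is a possibility domain under Idempotency is NP-complete, where $D$ is part of the input. It remains NP-hard when $d=3$ and $X$ is totally blocked. It can be decided in time $d^{md^2}{\rm poly}(|X|,m,d)$. Under the Exponential Time Hypothesis it cannot be decided in time $2^{o(m)}{\rm poly}(|X|,m)$, even for $d=3$.
\end{theorem}

The threshold $d=3$ is sharp, since the case $d=2$ is in P \cite{KKL21}. Unless ${\rm NP}={\rm coNP}$, idempotent impossibility has no short, efficiently verifiable certificates. So we should not expect an analogue of the blockedness graph to characterize it.

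\section{The algebraic theory}

We regard an aggregator as a single operation on the set $X$.

\begin{lemma}\label{clone}
The aggregators of $X$ form a clone that contains all constant operations on $X$.
\end{lemma}

\begin{proof}
Projections and constants satisfy IIA. A composition of aggregators satisfies IIA, its $j^{\rm th}$ component being the same composition of the $j^{\rm th}$ components.
\end{proof}

So we may fix one voter's vote, and we may use the outcome of one aggregator as a vote in another. We will also need a classical fact.

\begin{lemma}[\'Swierczkowski \cite{Swi60}]\label{swi}
Let $f$ be an operation of arity $n\ge4$ such that every operation obtained by identifying two of its variables is a projection. Then there is an $i$ such that $f(x^1,\ldots,x^n)=x^i$ whenever $x^1,\ldots,x^n$ are not pairwise distinct.
\end{lemma}

Both of our lower bounds use the same construction. It appends yes/no issues that record which of several sets a vote was taken from.

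\begin{definition}[Selector domain]
Let $J$ be a set of issues. Let $F_1,\ldots,F_r\subseteq D^J$ be non-empty sets, called {\em fibers}, where $r\ge3$ and the union $Z=\bigcup_pF_p$ is non-degenerate. Name two elements of $D$ `yes' and `no.' Let $\delta_p\in D^r$ have `yes' in place $p$ and `no' elsewhere. The selector domain of these fibers is
\[
\{(\delta_p,z)\mid 1\le p\le r,\ z\in F_p\}.
\]
Its first $r$ issues are the {\em selector issues}.
\end{definition}

\begin{lemma}[Selector lemma]\label{sel}
In any idempotent aggregator of a selector domain, one voter dictates all selector issues. If this is voter 1, then the other components $g=(g_j)_{j\in J}$ satisfy
\begin{equation}\label{fiber}
z^1\in F_p,\;\; z^2,\ldots,z^n\in Z\quad\Longrightarrow\quad g(z^1,\ldots,z^n)\in F_p\qquad(1\le p\le r).
\end{equation}
Conversely, any $g$ that satisfies (\ref{fiber}) becomes an aggregator when we let voter 1 dictate the selector issues. This aggregator is a dictatorship only if every $g_j$ is the first projection.
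\end{lemma}

\begin{proof}
The first claim is the well-known impossibility of $\{\delta_1,\ldots,\delta_r\}$, and we include the argument. For $S\subseteq[n]$, let $h_p(S)=1$ if selector issue $p$ gets `yes' when exactly the voters in $S$ say `yes,' and let $h_p(S)=0$ otherwise. Then $h_p(\emptyset)=0$. Also $\sum_ph_p(S_p)=1$ for every partition of $[n]$ into possibly empty parts $S_1,\ldots,S_r$.

Partitions into two parts give $h_p(S)=1-h_q([n]\setminus S)$ for $p\ne q$. As $r\ge3$, all $h_p$ are the same function $h$. Partitions into three parts now give $h(S\cup T)=h(S)+h(T)$ for disjoint $S,T$. Since $h([n])=1$, there is a voter $i$ such that $h(S)=1$ exactly when $i\in S$.

If $i=1$ and voter 1 votes $(\delta_p,z^1)$, then the outcome starts with $\delta_p$. So it is feasible exactly when its remaining part lies in $F_p$. This proves (\ref{fiber}) and its converse. Finally, no voter other than the first dictates the selector issues, which gives the last claim.
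\end{proof}

\section{Example: Parity}\label{paritysec}

This section and the next prove the equality statement of Theorem \ref{main}. When $w(\cS)\le2$ we use the familiar domain of \cite{DH10a}. Identify two elements of $D$ with $\F_2$, and let
\[
X=\{(a,b,a+b)\mid a,b\in\F_2\}.
\]
The aggregator $x+y+z$ is non-dictatorial. It is supportive, and so it is $\cS$-unanimous for every $\cS$.

Let $g$ be an idempotent aggregator with two voters. Then $g_1(u)+g_2(v)=g_3(u+v)$ for all $u,v\in\F_2^2$, and $g_j(0,0)=0$. Hence the three components are one and the same linear form. This form maps $(1,1)$ to $1$, so it is a projection. Therefore $\nu_\cS(X)=3$ for every $\cS$.

\begin{remark}
Append a fourth issue whose position is the pair $(a,b)$. This does not change the aggregators. Hence three voters can be necessary also for the non-binary, totally blocked domains of Theorem \ref{sx}.
\end{remark}

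\section{Example: A domain that needs many voters}\label{manysec}

\begin{theorem}\label{lower}
If $n=w(\cS)+1\ge3$, then there is a domain $X$ with $\nu_\cS(X)=n$.
\end{theorem}

\begin{proof}
Choose a closed set $B$ of size $n-1$ and a position $t$ such that $B\cup\{t\}$ is not closed. Choose $o\in\cl(B\cup\{t\})$ outside $B\cup\{t\}$. Let $J=\{2,\ldots,n\}$. We give the elements of $B\cup\{t,o\}$ the names $0,1,\ldots,n$, in a way that depends on the issue. On issue $\ell\in J$, the position $o$ is named $0$, the position $t$ is named $\ell$, and the elements of $B$ get the names in $[n]\setminus\{\ell\}$. Thus
\begin{equation}\label{names}
\mbox{on issue $\ell$, the set $[n]\setminus\{\ell\}$ is closed, and $0\in\cl([n])$.}
\end{equation}
For $0\le c\le n$ let $\bar c$ be the vector with the name $c$ on every issue of $J$. Let $b_\ell$ be the vector with $0$ on issue $\ell$ and $1$ elsewhere. Let $X$ be the selector domain with the fibers
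\[
\{\bar0,\bar1\},\qquad\{\bar0,b_\ell\}\quad(\ell\in J),\qquad\{\bar c\}\quad(2\le c\le n).
\]

\noindent{\em There is an aggregator with $n$ voters.} Put $g_\ell(1,2,\ldots,n)=0$, and put $g_\ell(u)=u_1$ for all other $u$. By (\ref{names}) these components are $\cS$-unanimous. We check (\ref{fiber}). If no column of $(z^1,\ldots,z^n)$ is $(1,\ldots,n)$, then the outcome is $z^1$. Otherwise $z^1$ is a vector of zeros and ones, and $z^i=\bar\imath$ for $2\le i\le n$. Every entry $1$ of $z^1$ then turns into $0$, so the outcome is $\bar0$. Each fiber that contains a vector of zeros and ones contains $\bar0$. By Lemma \ref{sel} we have obtained a non-dictatorial aggregator.

\medskip

\noindent{\em Fewer voters do not suffice.} Take a non-dictatorial $\cS$-unanimous aggregator with any number of voters. By Lemma \ref{sel} we may assume that voter 1 dictates the selector issues and that $g$ satisfies (\ref{fiber}).

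If voter 1 votes $\bar c$ with $c\ge2$, then the outcome is $\bar c$. If voter 1 votes $\bar0$, then the outcome lies in $\{\bar0,\bar1\}\cap\{\bar0,b_2\}=\{\bar0\}$. All constant vectors are in $Z$, so these profiles show that $g_\ell(u)=u_1$ whenever $u_1\ne1$. By Non-dictatorship there are therefore an issue $\ell$ and a column $u$ with $u_1=1$ and $g_\ell(u)\ne1$.

Let $u'$ be obtained from $u$ by replacing every $0$ with $1$. Consider two profiles.
\begin{enumerate}
\item Voter $i$ votes $b_\ell$ if $u_i=0$, and $\overline{u_i}$ otherwise. Column $\ell$ is $u$, and all other columns are $u'$. Voter 1 votes $\bar1$, so the outcome lies in $\{\bar0,\bar1\}$. It is not $\bar1$. Hence $g_k(u')=0$ for all $k\in J\setminus\{\ell\}$, and this set is non-empty since $n\ge3$.
\item Voter $i$ votes $\overline{u'_i}$. Now all columns are $u'$. Again the outcome lies in $\{\bar0,\bar1\}$, and by the first profile it has an entry $0$. Hence $g_k(u')=0$ for {\em all} $k\in J$.
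\end{enumerate}
Suppose that some name $k\in J$ does not occur in $u'$. On issue $k$ all entries of $u'$ then lie in the closed set $[n]\setminus\{k\}$, while the outcome $0$ does not. This violates $\cS$-Unanimity. So $u'$ contains all of $1,2,\ldots,n$, and there are at least $n$ voters.
\end{proof}

\section{Non-binary Evaluations}

\subsection{General unanimity systems}

We now prove the inequality of Theorem \ref{main}. The plan is to remove a voter by fixing that voter's vote, as in \cite{PRS96}. The fixed vote may then win on some issue, against the unanimous opinion of everybody else. We repair this by repeatedly feeding the outcome back in as the vote of voter 2. Related substitutions are used for the supportive case in \cite{DH10b,KKL19}.

\begin{lemma}[Voter removal lemma]\label{removal}
Let $n\ge4$ and $n\ge w(\cS)+2$. Let $f$ be a non-dictatorial $\cS$-unanimous aggregator for $X$ with $n$ voters, such that for every issue $j$
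\begin{equation}\label{semi}
f_j(u)=u_1\quad\mbox{whenever $u\in D_j^n$ has two equal entries.}
\end{equation}
Then $X$ has a non-dictatorial $\cS$-unanimous aggregator with $n-1$ voters.
\end{lemma}

\begin{proof}
We choose a profile $a=(a^1,\ldots,a^n)$ and an issue $k$ with $f(a)_k\ne a^1_k$, distinguishing two cases.

\begin{description}
\item[Case 1:] No component ever returns one of its arguments that differs from the first argument. Choose any such $a$ and $k$. They exist because voter 1 is not a dictator.
\item[Case 2:] There are $a$, $k$ and $i\ge2$ with $f(a)_k=a^i_k\ne a^1_k$. Renumbering the voters $2,\ldots,n$ preserves the hypotheses, so we may assume $i=2$.
\end{description}

Let $c=a^n$. For $x=(x^1,\ldots,x^{n-1})\in X^{n-1}$ define
\[
g^0(x)=x^2,\qquad g^{s+1}(x)=f\big(x^1,\,g^s(x),\,x^3,\ldots,x^{n-1},\,c\big).
\]
By Lemma \ref{clone} these are aggregators. Let $g=g^1$ in Case 1, and $g=g^d$ in Case 2.

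\medskip

\noindent{\em The aggregator $g$ is $\cS$-unanimous.} Fix an issue $j$ and $u\in D_j^{n-1}$. Put $B=\cl(u)$ and $y_s=g^s_j(u)$. Then $y_0=u_2$ and $y_{s+1}=\gamma(y_s)$, where
\[
\gamma(y)=f_j(u_1,y,u_3,\ldots,u_{n-1},c_j).
\]
By (\ref{semi}) we have $\gamma(u_1)=\gamma(c_j)=u_1$.

If $u$ has two equal entries, then $y_1=u_1$ by (\ref{semi}). Hence $y_s=u_1$ for all $s\ge1$, and $g_j(u)=u_1\in B$.

Otherwise $|B|\ge n-1>w(\cS)$, so $B\cup\{c_j\}$ is closed. Since $f$ is $\cS$-unanimous, induction shows that every $y_s$ lies in $B\cup\{c_j\}$. We are done if $c_j\in B$. So let $c_j\notin B$; we must exclude $g_j(u)=c_j$. In Case 1 we have $y_1\ne c_j$, because $c_j$ is the last argument of $f_j$ and differs from $u_1$. In Case 2, two of $y_0,\ldots,y_d$ coincide, so $y_d$ lies on a cycle of $\gamma$. But $c_j$ lies on no cycle, since $\gamma$ sends it to the fixed point $u_1\ne c_j$. Hence $y_d\ne c_j$.

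\medskip

\noindent{\em The aggregator $g$ is non-dictatorial.} We have just seen that $g_j(u)=u_1$ when $u$ has two equal entries. As $n-1\ge3$, this gives $g(x,y,\ldots,y)=x$ for all $x,y\in X$. So only voter 1 could be a dictator. But
\[
g(a^1,\ldots,a^{n-1})_k=f(a)_k\ne a^1_k.
\]
In Case 1 the equality is the definition of $g$. In Case 2 it holds because $a^2_k=f(a)_k$ is a fixed point of the corresponding map $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\nu_\cS(X)$ be finite, and suppose that $n>\max\{3,w(\cS)+1\}$. Let $f$ be a non-dictatorial $\cS$-unanimous aggregator with $n$ voters. Identifying two voters gives an $\cS$-unanimous aggregator with $n-1$ voters, which must be a dictatorship. By Lemma \ref{swi}, after renumbering, $f(x^1,\ldots,x^n)=x^1$ whenever two of the votes are equal. A column with two equal entries is a column of a profile with two equal votes, so (\ref{semi}) holds. Lemma \ref{removal} now contradicts the minimality of $n$.

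Domains that attain the bound were given in Section \ref{paritysec} for $w(\cS)\le2$, and in Theorem \ref{lower} for larger width.
\end{proof}

\subsection{Idempotent evaluations}

\begin{proof}[Proof of Theorem \ref{idem}]
An affine domain has the non-dictatorial idempotent aggregator $x+y+z$, so it is a possibility domain.

Suppose that $X$ is a possibility domain for which two voters do not suffice. By Lemma \ref{clone} and Theorem \ref{prs}, there is a Boolean group on $X$ such that the aggregators are exactly the operations $a+\sum_{i\in I}x^i$. In particular, addition is an aggregator. Its $j^{\rm th}$ component makes $D_j$ a homomorphic image of $X$, and hence a Boolean group. So $X$ is a linear subspace of $\prod_jD_j$. An issue-wise linear map is a one-voter aggregator that fixes $0$, so it is zero or the identity. If $|X|=2$, then the two elements of $X$ differ on every issue. Every operation on $X$ would then be an aggregator, and two voters would suffice. Hence $|X|\ge4$.

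For the converse, let $X$ be a linear subspace with $|X|\ge4$ whose only issue-wise linear maps are zero and the identity. We must show that every idempotent two-voter aggregator is a dictatorship.

We first claim that every one-voter aggregator $h$ has the form $h(x)=\varepsilon x+h(0)$ with $\varepsilon\in\F_2$. Write $(\Delta_ah)(x)=h(x+a)+h(x)$. These operators commute, and
\[
\Delta_0=0,\qquad\Delta_a\Delta_a=0,\qquad\Delta_{a+b}=\Delta_a+\Delta_b+\Delta_a\Delta_b.
\]
Like every map between finite vector spaces over $\F_2$, $h$ is polynomial, so its differences of high order vanish. Suppose that some second difference of $h$ is not identically zero. Take the largest $e\ge2$ for which some $\Delta_{a_1}\cdots\Delta_{a_e}h$ is not identically zero. By the maximality of $e$, this function is a non-zero constant, and
\[
\alpha(a)=(\Delta_a\Delta_{a_2}\cdots\Delta_{a_e}h)(0)
\]
is linear in $a$. The map $\alpha$ is built from $h$, addition and constants, so it is issue-wise by Lemma \ref{clone}. But $\alpha(a_1)\ne0$, while $\alpha(a_2)=0$ and $a_2\ne0$. So $\alpha$ is neither zero nor the identity, a contradiction. Thus all second differences vanish. Then $h+h(0)$ is an issue-wise linear map, and the claim follows.

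Now let $g$ be an idempotent two-voter aggregator. Applying the claim to each variable, and using $g(0,0)=0$, we get
\[
g(x,y)=\varepsilon(y)\,x+g(0,y)=\varepsilon(y)\,x+\eta\,y\qquad\mbox{with }\varepsilon(y),\eta\in\F_2.
\]
Idempotency gives $\varepsilon(y)=1+\eta$ for $y\ne0$. So $g(x,y)=(1+\eta)x+\eta y$ for $y\ne0$. For fixed $x$ both sides are affine functions of $y$. As $|X|\ge4$, the vector $0$ is a sum of three non-zero vectors, so the equality also holds at $y=0$. Hence $g$ is a dictatorship.
\end{proof}

\section{Algorithms to determine impossibility}

In this section we prove Theorem \ref{np}. The unanimity condition is always Idempotency.

\subsection{Upper bounds}

By Theorem \ref{main}, a possibility domain has a witness with three voters. Its tables have at most $md^3$ entries, and it can be checked on the $|X|^3$ profiles. So the problem is in NP, even when $D$ is part of the input.

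For the deterministic bound we use Theorem \ref{idem}.
\begin{enumerate}
\item Try each of the at most $d^{md^2}$ tuples of functions $D_j^2\to D_j$. Accept if one is a non-dictatorial idempotent aggregator.
\item If every $|D_j|$ is a power of two, try each of the at most $(d!)^m$ ways to identify the sets $D_j$ with powers of $\F_2$. Accept if $X$ becomes a linear subspace.
\end{enumerate}
Otherwise reject. This takes time $d^{md^2}{\rm poly}(|X|,m,d)$.

\subsection{Hardness with three positions}

NP-hardness is known for several questions about polymorphisms of general relational structures \cite{CL17}. Here the alphabet is fixed, and any non-dictatorial aggregator counts as a witness. We reduce from 3-SAT with three distinct variables in each clause. Call an assignment {\em robust} if it makes at least two literals true in every clause. The first step uses the copying device of Tovey \cite{Tov84}.

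\begin{lemma}\label{sat}
From a 3-CNF formula $\Phi$ we can compute in polynomial time a CNF formula $\Psi$, with linearly many variables and clauses, such that:
\begin{enumerate}
\item every clause has three or four literals on distinct variables, and two different clauses share at most one variable;
\item the hypergraph formed by the variable sets of the clauses is connected, and some clause has only positive literals;
\item $\Phi$ is satisfiable if and only if $\Psi$ has a robust assignment.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_N$ be the variables of $\Phi$. First add the clauses $x_i\vee x_{i+1}\vee y_i$ for $1\le i<N$, with new variables $y_i$. This preserves satisfiability and ensures 2., which the later steps maintain.

Next replace each variable that has $t$ occurrences by $t+2$ copies, using a different copy in each occurrence. Join the copies in a cycle of implications $\neg x'\vee x''$. This again preserves satisfiability. The cycles have length at least three, so two clauses now share at most one variable.

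Finally add to each clause its own new positive literal. A robust assignment makes one of the old literals true in each clause. Conversely, a satisfying assignment becomes robust when the new variables are set to true.
\end{proof}

Let $V$ be the set of variables of $\Psi$, and let $D=\{0,1,\star\}$. We read a vector in $D^V$ as a partial assignment, with $\star$ meaning `unassigned.' The following notion is a variant of the autarkies of Monien and Speckenmeyer \cite{MS85}.

\begin{definition}
A vector $z\in D^V$ is {\em admissible} for a clause $C$ if one of the following holds:
\begin{enumerate}
\item all variables of $C$ are unassigned;
\item at most one variable of $C$ is unassigned, and some literal of $C$ is true.
\end{enumerate}
\end{definition}

Let $X_\Psi$ be the selector domain with $J=V$ and the following fibers:
\begin{itemize}
\item the singletons $\{\bar0\}$ and $\{\bar1\}$;
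\item for each variable $v$, the set $E_v$ of the three vectors that are $0$ outside $v$;
\item for each clause $C$, the set $F_C$ of the vectors that are admissible for $C$ and are $0$ outside the variables of $C$.
\end{itemize}
Each fiber has at most $81$ elements. So the number of issues and the number of elements of $X_\Psi$ are both linear in the size of $\Phi$.

\begin{lemma}\label{complete}
If $\Psi$ has a robust assignment $\sigma$, then $X_\Psi$ is a possibility domain.
\end{lemma}

\begin{proof}
Define idempotent components by
\[
g_v(a,b)=\begin{cases}\sigma_v&\mbox{if $a=\star$ and $b\ne\star$,}\\ a&\mbox{otherwise.}\end{cases}
\]
Thus $g(z,y)$ is obtained from $z$ by filling in, according to $\sigma$, those unassigned variables that are assigned in $y$. No $g_v$ is the first projection, so by Lemma \ref{sel} it is enough to check (\ref{fiber}). Only entries $\star$ of $z$ are changed. This settles the singletons and the fibers $E_v$.

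Let $z\in F_C$ and $y\in Z$. The outcome is $0$ outside $C$. If $z$ has a true literal in $C$ and at most one $\star$, then so does the outcome. Suppose instead that $z$ leaves all variables of $C$ unassigned. The set of unassigned variables of $y$ is empty, a singleton, or the variable set of a clause. By Lemma \ref{sat} it contains either all variables of $C$ or at most one of them. In the first case the outcome is $z$. In the second case the outcome agrees with $\sigma$ on all variables of $C$ but at most one. One of the two true literals survives, so the outcome is admissible for $C$.
\end{proof}

\begin{lemma}\label{sound}
If $X_\Psi$ is a possibility domain, then $\Psi$ has a robust assignment. Moreover, $X_\Psi$ is always totally blocked.
\end{lemma}

\begin{proof}
The issues in $V$ have three positions, so $X_\Psi$ is not affine. If it is a possibility domain, then by Theorem \ref{idem} it has a non-dictatorial idempotent aggregator with two voters. Consider any such aggregator. We may assume that voter 1 dictates the selector issues and that $g$ satisfies (\ref{fiber}). The two singleton fibers give
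\[
g_v(0,b)=0,\qquad g_v(1,b)=1\qquad(v\in V,\ b\in D),
\]
and Idempotency gives $g_v(\star,\star)=\star$. Define $\sigma\in D^V$ by $\sigma_v=g_v(\star,0)$.

Let $C$ be a clause, $v$ one of its variables, and $b\in D$. Let voter 1 cast the vector of $F_C$ that leaves all of $C$ unassigned. Let voter 2 cast the vector of $E_v$ that has $b$ at $v$. Then (\ref{fiber}) says that
\begin{equation}\label{test}
\mbox{$\sigma$, with its entry at $v$ replaced by $g_v(\star,b)$, is admissible for $C$.}
\end{equation}

Taking $b=0$ shows that $\sigma$ itself is admissible for $C$. Suppose that $\sigma$ left exactly one variable of $C$ unassigned. Take for $v$ another variable of $C$, and take $b=\star$. This leaves exactly two of at least three variables unassigned, contrary to (\ref{test}). So $\sigma$ assigns all variables of $C$ or none of them. As $\Psi$ is connected, $\sigma$ assigns all of $V$ or none of $V$.

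Suppose that it assigns none. Take $b=1$ in (\ref{test}). A vector that assigns exactly one variable of $C$ is not admissible, so $g_v(\star,1)=\star$ for every $v$. Every $g_v$ is then the first projection, contrary to Non-dictatorship.

So $\sigma$ assigns all of $V$. Now (\ref{test}) with $b=\star$ says that $C$ keeps a true literal when any one of its variables is erased. Hence $\sigma$ is robust.

Finally, suppose that $X_\Psi$ had a non-dictatorial supportive aggregator with two voters. The argument above applies to it, and $\sigma_v=g_v(\star,0)\in\{\star,0\}$ forces $\sigma=\bar0$. This assignment is not robust, because some clause has only positive literals. By Theorem \ref{blocked}, $X_\Psi$ is totally blocked.
\end{proof}

Lemmas \ref{sat}, \ref{complete} and \ref{sound} prove NP-hardness for totally blocked domains with $d=3$. The Exponential Time Hypothesis, together with the sparsification lemma of Impagliazzo, Paturi and Zane \cite{IPZ01}, implies that 3-SAT with $N$ variables and $M$ clauses cannot be decided in time $2^{o(N+M)}$. For $X_\Psi$ both $m$ and $|X_\Psi|$ are $O(N+M)$. This gives the last claim and completes the proof of Theorem \ref{np}.

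\section{Final notes and future research}

The proof of the upper bound in Theorem \ref{main} examines one issue at a time. It therefore also applies when each issue has its own unanimity system, with the largest of their widths in place of $w(\cS)$.

Theorem \ref{main} puts the recognition of possibility domains in NP for every fixed system $\cS$. The problem is in P for the largest system \cite{KKL21}, and by Theorem \ref{np} it is NP-complete for the smallest one when $d=3$. We do not know where the boundary lies. Our reduction uses both $g_v(\star,0)=1$ and $g_v(\star,1)=0$, and no linear order on three positions permits both. So the Range condition with $d=3$ is the natural case to study next.

\end{document}
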